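\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{question}[theo]{Question}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\supp}{supp}

\title[Minimal K-systems which are not mixing]{Minimal topological K-systems which are not mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{topological K-system, uniformly positive entropy, topological mixing, amenable group, lamplighter group}
\subjclass[2020]{37B40, 37B05, 37B10}

\begin{abstract}
In a topological K-system, every finite cover by non-dense open sets has positive entropy. Minimal topological K-systems are known to be topologically mixing when the acting group is abelian. We prove that this fails for amenable groups in general: The lamplighter group has a strictly ergodic subshift which is a topological K-system and is not mixing. We obtain minimal examples on every wreath product of a nontrivial finite abelian group by a countably infinite amenable group. In the other direction, the implication remains true for virtually abelian groups.
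\end{abstract}

\maketitle

\section{Introduction}

We want to know whether uniformly positive entropy of all orders forces a minimal action of an amenable group to be mixing. In all that follows, $G$ is a countably infinite amenable group, acting by homeomorphisms on a compact metric space $X$ with more than one point. For a finite open cover $\U$ and a finite set $\Phi\subset G$, we write $\U^\Phi:=\bigvee_{h\in\Phi}h\U$, and $N(\U)$ is the least cardinality of a subcover of $\U$. The entropy of $\U$ is
$$
\htop(\U):=\lim_{n\to\infty}\frac{1}{|\Phi_n|}\log N(\U^{\Phi_n}),
$$
where $(\Phi_n)$ is any right F\o lner sequence.

\begin{definition}
The action is \emph{mixing} if, for all nonempty open sets $U$ and $V$, we have $U\cap gV\neq\emptyset$ for all but finitely many $g\in G$.
\end{definition}

\subsection{Topological K-systems}

\begin{definition}
The action has \emph{uniformly positive entropy of order $n$} if every cover by $n$ non-dense open sets has positive entropy. It is a \emph{topological K-system} if this holds for every $n\ge2$.
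\end{definition}

The case $n=2$ was introduced by Blanchard \cite{blanchard}, and the higher orders by Huang and Ye \cite{hy}. These notions are modelled on the measure-preserving actions of completely positive entropy, which are always mixing. For free actions of countable amenable groups, this last fact is a theorem of Rudolph and Weiss \cite{rw}.

The full shift is a mixing topological K-system. However, Blanchard noticed that uniformly positive entropy alone does not imply mixing. The spacing shifts of Lau and Zame \cite{lz} make this easy to see.

\begin{example}
\label{spacing}
Let $X\subset\{0,1\}^\ZZ$ be the set of sequences in which the distance between two 1's is never of the form $(3^i-1)/2$, $i\ge1$. This subshift is not mixing. On the other hand, take finitely many words of $X$, and pad them with zeros up to a much larger length $3^s$. Every concatenation of the padded words belongs to $X$, and it follows that $X$ is a topological K-system.
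\end{example}

This example contains a fixed point. For minimal systems the situation is quite different, and one is led to the following problem.

\begin{question}
\label{question}
Is every minimal topological K-action of a countably infinite amenable group mixing?
\end{question}

Minimal systems with uniformly positive entropy were constructed by Glasner and Weiss \cite{gw}. For $G=\ZZ$, Huang, Shao and Ye \cite{hsy} proved that a minimal topological K-system is mixing, and Zhang and Zhou \cite{zz} have recently shown that uniformly positive entropy of order 2 is enough. Huang, Ye and Zhang \cite{hyz} developed the theory for general amenable groups, but obtained a positive answer to Question~\ref{question} only for commutative $G$. To our knowledge, the general case has remained open.

\subsection{Subshifts over wreath products}
\label{wreath}

Let $A$ be a nontrivial finite abelian group, $Q$ a countably infinite amenable group, and $C$ the group of finitely supported functions $f:Q\to A$. The \emph{wreath product} $A\wr Q$ is the set $C\times Q$ with the law
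$$
(f,p)(f',p'):=(f+p\cdot f',\,pp'),\qquad\text{where }(p\cdot f')(q):=f'(p^{-1}q).
$$
This group is amenable, and $(\ZZ/2\ZZ)\wr\ZZ$ is the \emph{lamplighter group}. We call $p$ the \emph{height} of $(f,p)$, and we identify $C$ with the subgroup of elements of height 1.

A \emph{pattern} is a map $\sigma$ from a subset $E$ of $G$ to $\{0,1\}$. Its translate $g\sigma$ is defined on $gE$ by $(g\sigma)(h):=\sigma(g^{-1}h)$; for $E=G$ this is the shift action. The letter $u$ always denotes a pattern whose domain $F$ is finite and contains the identity. We say that $u$ \emph{occurs in $\sigma$ at $h$} if $hF\subset E$ and $\sigma(hg)=u(g)$ for all $g\in F$. The cylinder $[u]$ consists of the points of $\{0,1\}^G$ in which $u$ occurs at the identity.

\subsection{Results}

Our main result is that the answer to Question~\ref{question} is negative: Every wreath product $A\wr Q$ as above has a minimal subshift which is a topological K-system and is not mixing. The subshift is constructed in Section~\ref{construction}, and we prove in Section~\ref{properties} that it is a minimal topological K-system. In particular, the theorems of \cite{hsy,hyz,zz} quoted above do not extend to finitely generated metabelian groups. Taking $Q$ locally finite, we see that they do not extend to locally finite groups either.

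We show in Section~\ref{UE} that, for $Q=\ZZ$, the same subshift is uniquely ergodic. Thus even strict ergodicity does not restore a topological version of the Rudolph--Weiss theorem.

We begin in Section~\ref{positive} by isolating the part played by commutativity. The answer to Question~\ref{question} is positive for all virtually abelian groups, and more generally when a subgroup of finite index has finite conjugacy classes.

\section{Groups with finite conjugacy classes}
\label{positive}

\begin{theo}
\label{FC}
Assume that $G$ has a subgroup of finite index whose conjugacy classes are all finite. Then every minimal topological K-action of $G$ is mixing.
\end{theo}

The proof follows the approach of \cite{hsy,hyz}, through the complexity of a cover along a sequence.

\begin{lemma}
\label{bounded}
Let $\U$ be a finite open cover and $D$ an infinite subset of $G$. If there is a constant $b$ such that $N(\U^{D'})\le b$ for all finite $D'\subset D$, then $\htop(\U)=0$.
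\end{lemma}

\begin{proof}
Fix $D'\subset D$ with $n\ge2$ elements, and a finite set $\Phi\subset G$. Form a random set $J$ by keeping each element of $\Phi D'^{-1}$ independently with probability $(\log n)/n$. A given element of $\Phi$ lies outside $JD'$ with probability at most $1/n$, and
$$
\log N(\U^\Phi)\le |J|\log b+|\Phi\setminus JD'|\log|\U|.
$$
Taking expectations, and letting $\Phi$ run through a right F\o lner sequence, we get $\htop(\U)\le(\log n\log b+\log|\U|)/n$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FC}]
There is a normal subgroup $H$ of finite index whose elements have finite conjugacy classes in $G$. The translates of an $H$-minimal set form a finite $G$-invariant partition of $X$ into clopen sets. This partition has zero entropy, so it is trivial, and $H$ acts minimally.

Suppose that $U\cap g_iV=\emptyset$ for nonempty open sets $U,V$ and a sequence of distinct elements $g_i$. Choose a finite set $F\subset H$ with $X=\bigcup_{h\in F}hU$. Passing to a subsequence, we can assume that, for each $h\in F$, the element $h':=g_i^{-1}hg_i$ does not depend on $i$. Then $hU\cap g_ih'V=\emptyset$ for all $i$.

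Let $W\subset V$ be a closed set with nonempty interior, and put $U_h:=X\setminus h'W$. These open sets are not dense, and $hU\subset g_iU_h$ for all $i$. Hence they form a cover $\U$ with $N(\U^{\{g_1,\dots,g_n\}})\le|F|$ for every $n$. By Lemma~\ref{bounded}, this contradicts the K property.
\end{proof}

\section{A non-mixing subshift over a wreath product}
\label{construction}

From now on $G=A\wr Q$, with $A$ and $Q$ as in Section~\ref{wreath}.

\begin{theo}
\label{main}
There exists a minimal subshift $X\subset\{0,1\}^G$ which is a topological K-system and is not mixing.
\end{theo}

As in Example~\ref{spacing}, we will forbid two 1's at positions $h$ and $hg_i$, for a suitable sequence $(g_i)$ in $C$. The K property requires large regions, the \emph{slots}, in which any pattern of $X$ can be written. Then the image of a slot under right multiplication by $g_i$ has to be filled with zeros. In an abelian group this image is a translate of the slot, which is incompatible with minimality. In a wreath product, it is scattered into thin layers, one for each height.

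The remaining difficulty is that empty layers coming from slots of different sizes could pile up. Rule (a) below prevents this, by leaving out the slots of all intermediate sizes around an empty layer. We also balance the patterns at each step, as in the constructions of Hahn and Katznelson \cite{hk} and Grillenberger \cite{grillenberger}.

\subsection{Tiles}

We endow $Q$ with a left-invariant metric whose closed balls $B(p,r)$ are finite, and we set $\eps_j:=2^{-j-2}$.

We use the following theorem of Downarowicz, Huczek and Zhang \cite[Theorem~5.2]{dhz}, with left and right exchanged: There is a sequence of partitions of $Q$, each refining the next, such that each partition consists of left translates of finitely many finite sets, its \emph{shapes}, and such that the shapes become arbitrarily right-invariant along the sequence.

We pass to a subsequence, and we put the partition into singletons at level~0. A \emph{tile of level $j$} is any left translate of a shape of the $j$-th partition; it is always given together with its shape and translation. For each shape of level $j\ge1$ we fix one partition into tiles of level $j-1$, which we carry to all its translates. By iteration, a tile $T$ of level $j$ is partitioned into \emph{subtiles} of each level less than $j$.

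Let $d_j$ be an upper bound for the diameters of the tiles of level $j$, with $d_j$ increasing to infinity. We choose the subsequence so sparse that, for every tile $T$ of level $j\ge1$:
\begin{itemize}
\item[(T1)] $T$ contains a ball $B(p_T,3d_{j-1})$;
\item[(T2)] every subtile has at most $2^{-j}|T|$ elements, and $|T|\,2^{-|T|/2}\le\eps_j$.
\end{itemize}
When $Q=\ZZ$, we take a single shape $[0,\ell_j)$ at each level, where $\ell_j$ divides $\ell_{j+1}$, and $d_j:=\ell_j$.

\subsection{Cells and boxes}

The construction depends on finite sets $\emptyset=K_0\subset K_1\subset\cdots$ whose union is $Q$, and on elements
$$
t_j\in K_{j+1}\setminus B(1,d_j)K_j\qquad(j\ge0).
$$
They will be chosen in Section~\ref{words}. If $T$ has level $j$ and $i\ge j$, then $Tt_i\cap TK_i=\emptyset$. Therefore the sets $TK_j,\ Tt_j,\ Tt_{j+1},\ldots$ are pairwise disjoint.

Fix $a\neq0$ in $A$, and let $g_i\in C$ be the function equal to $a$ at $t_i$ and to 0 elsewhere. The $g_i$ are distinct. Right multiplication of $(f,p)$ by $g_i$ adds $a$ to $f(pt_i)$, and changes nothing else.

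\begin{definition}
Let $T$ be a tile of level $j$, and $f\in C$. The \emph{cell} and the \emph{box} over $T$ through $f$ are, respectively,
\begin{align*}
Z&:=\{(f',p):\ p\in T,\ f'=f\text{ outside }TK_j\},\\
Y&:=\{(f',p):\ p\in T,\ f'=f\text{ outside }TK_{j+1}\}.
\end{align*}
We say that they have level $j$. The \emph{type} of $Z$ is the element $v\in A^T$ given by
$$
v(p):=\sum_{i\ge j}f(pt_i).
$$
\end{definition}

Left translations send cells to cells and boxes to boxes. Let $T$ have level $j$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(C1)] A box over $T$ is a disjoint union of cells over $T$, and contains the same number $M_T$ of cells of each type. (Indeed, $f$ can be changed freely on $Tt_j$.) This number tends to infinity with $|K_{j+1}|$.
\item[(C2)] If $R\subset T$ is a tile of lower level, a box over $R$ which meets a cell over $T$ is contained in that cell.
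\item[(C3)] Let $h$ have height $p$ and belong to a cell $Z$ over $T$. If $i<j$, then $hg_i\in Z$. If $i\ge j$, then $hg_i$ belongs to a cell over $T$ whose type differs from that of $Z$ at $p$, and only at $p$.
\item[(C4)] Cells of increasing levels form a right F\o lner sequence in $G$. (If $\supp f'\subset K_j$ and $(f,p)\in Z$, then $(f,p)(f',p')\in Z$ as soon as $pp'\in T$.)
\end{itemize}

\subsection{Words}
\label{words}

By induction on the level, we define a nonempty set $\A(Z)$ of \emph{allowed patterns} on each cell $Z$, and a nonempty set of \emph{words over $T$}, which are patterns on $C\times T$, for each tile $T$.

A cell of level 0 is a single point. Both symbols are allowed on it if its type is 0, and only the symbol 0 otherwise. Now let $Z$ be a cell of type $v$ over a tile $T$ of level $j\ge1$.

\smallskip
\noindent\textbf{(a)} Assume that $v\neq0$. The \emph{pieces} of $Z$ are the maximal subtiles of $T$ which do not contain $\supp v$. They partition $T$, unless $\supp v$ is a singleton $\{p\}$, in which case they partition $T\setminus\{p\}$. A pattern on $Z$ is allowed if, for each piece $R$, it coincides on $Z\cap(C\times R)$ with some word over $R$, and if moreover it vanishes at height $p$ when $\supp v=\{p\}$.

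\smallskip
\noindent\textbf{(b)} Assume that $v=0$. We then call $Z$ a \emph{slot}. Choose a tile $S$ of level $j-1$, not necessarily a subtile, such that
\begin{equation}
\label{deep}
B(s,2d_{j-1})\subset T\quad\text{for all }s\in S.
\end{equation}
By (T1), any tile of level $j-1$ containing $p_T$ will do. The \emph{pieces} are $S$ and the maximal subtiles of $T$ disjoint from $S$; they partition $T$. A pattern on $Z$ is allowed if there is a choice of $S$ such that, for each piece $R$, the pattern coincides on $Z\cap(C\times R)$ with a translate $c\xi$, where $c\in C$ and $\xi$ is a word over $R$.

\smallskip
Restricting $f$ to $TK_j$ identifies every cell over $T$ with $A^{TK_j}\times T$. We check below that $\A(Z)$ then depends only on $T$ and $v$, and we denote it by $\A(T,v)$.

A pattern on a box over $T$ is \emph{balanced} if it is allowed on each cell and if, for every $v\in A^T$ and every $\sigma\in\A(T,v)$, the number of cells of type $v$ carrying $\sigma$ lies between
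$$
(1-\eps_j)\frac{M_T}{|\A(T,v)|}\quad\text{and}\quad(1+\eps_j)\frac{M_T}{|\A(T,v)|}.
$$
A \emph{word over $T$} is a pattern on $C\times T$ which is balanced on every box. These two definitions also apply at level 0. All the definitions are equivariant under left translation by the elements $(0,q)$.

Let us check the claim about $\A(Z)$. For slots, it holds because rule (b) is invariant under $C$. In case (a), let $R$ be a subtile of level $k$. By induction, balance on a box over $R$ is a condition on the coordinates $f|_{RK_{k+1}}$ which depends only on the types of the cells of this box. Inside $Z$, the type of the cell over $R$ through $f$ is
$$
p\longmapsto v(p)+\sum_{k\le i<j}f(pt_i),
$$
and it is determined by $v$ and $f|_{TK_j}$.

The same formula, with an arbitrary function in place of $v$ in case (b), shows that the sets $\A(T,v)$ of level $j$ depend only on $K_0,\dots,K_j$ and $t_0,\dots,t_{j-1}$. Once these sets are known, we choose $t_j$, and then $K_{j+1}$ so large that every box $Y$ of level $j$ satisfies the following conditions.
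\begin{itemize}
\item[(K1)] At least half of the patterns on $Y$ which are allowed on each cell are balanced.
\item[(K2)] If $j\ge1$, then $\eps_j\gamma_{j-1}|Y|\ge1$, where
$$
\gamma_k:=\min\bigl\{2^{-|Y'|}/|Y'|:\ Y'\text{ a box of level at most }k\bigr\}.
$$
\end{itemize}
Condition (K1) can be met by (C1) and the law of large numbers. It ensures that words exist, which completes the induction.

Observe that a balanced pattern over $T$ carries every element of every $\A(T,v)$, and remains balanced if we permute the contents of cells of the same type. In particular, every allowed pattern on a cell is the restriction of a word.

\subsection{The subshift}

We call $u$ \emph{admissible} if it occurs in an allowed pattern on some cell. We define $X$ as the set of points $x\in\{0,1\}^G$ such that $x|_F$ is admissible for every finite set $F$ containing the identity. This set is closed and shift-invariant.

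\begin{lemma}
\label{slot}
Assume that $u$ occurs in an allowed pattern of level $j-1$. Let $Z$ be a slot over a tile $T$ of level $j$, and let $h\in Z$ have height $p_T$. Then $u$ occurs at $h$ in some allowed pattern on $Z$.

Consequently, an admissible $u$ occurs in every balanced pattern of sufficiently high level, and $[u]\cap X\neq\emptyset$.
\end{lemma}

\begin{proof}
The pattern $u$ occurs at some point $h'$ in a word $\xi$ of level $j-1$, inside a single cell. The pattern $hh'^{-1}\xi$ is the translate by an element of $C$ of a word over a tile $S$ of level $j-1$, and $p_T\in S$. In this pattern, $u$ occurs at $h$, inside a cell over $S$. That cell lies in $Z$ by (C2). Since $S$ satisfies \eqref{deep}, we can use this pattern on the piece $S$ in rule (b).

By induction, the first assertion applies at all higher levels, and this gives the statement about balanced patterns. Finally, for any finite set $F'\subset G$, we have $hF'\subset Z$ when the level is large, by (T1) and because $\bigcup_jK_j=Q$. Hence $u$ has admissible extensions to arbitrarily large finite sets, and we conclude by compactness.
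\end{proof}

\begin{lemma}
\label{constraint}
Let $\xi$ and $\xi'$ be words over a tile $T$ of level $j$, and let $h\in C\times T$.
\begin{itemize}
\item[(i)] If $i\ge j$, then $\xi(h)\,\xi'(hg_i)=0$.
\item[(ii)] For every $i\ge0$, we have $\xi(h)\,\xi(hg_i)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$. Let $p$ be the height of $h$.

Assume that $i\ge j$, and let $v$ and $v'$ be the types of the cells containing $h$ and $hg_i$. By (C3), they differ exactly at $p$. If $\supp v\subset\{p\}$, then one of $v$ and $v'$ has support exactly $\{p\}$. All allowed patterns on the corresponding cell vanish at height $p$, and (i) follows. This always happens when $j=0$.

Otherwise, both cells are governed by rule (a). A subtile containing $p$ contains $\supp v$ if and only if it contains $\supp v'$. Hence the piece $R$ containing $p$ is the same for the two cells. We thus have $\xi(h)=\eta(h)$ and $\xi'(hg_i)=\eta'(hg_i)$ for two words $\eta,\eta'$ over $R$, and (i) follows by induction.

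It remains to prove (ii) for $i<j$. Then $h$ and $hg_i$ have the same height and lie in the same cell. Either $\xi$ vanishes at both points, or it coincides at both points with one translate of a word of lower level. Since left translations preserve (ii), the induction hypothesis applies.
\end{proof}

The set $U:=\{x\in X:\ x(1)=1\}$ is open, and it is nonempty by Lemma~\ref{slot}. By Lemma~\ref{constraint},
\begin{equation}
\label{notmixing}
U\cap g_iU=\emptyset\qquad\text{for all }i\ge0.
\end{equation}
Therefore $X$ has more than one point, and it is not mixing.

\section{Minimality and positive entropy}
\label{properties}

\subsection{Minimality}

Let $\xi$ be a word over a tile $T$ of level $m\ge k$. We fix the pieces and the words of lower level which are used in each of its cells, and we do the same recursively for these words.

We define the \emph{$k$-boxes} of $\xi$ by induction on $m$. If $m=k$, they are all the boxes over $T$. If $m>k$, consider each cell $Z$ over $T$ and each piece of $Z$ of level at least $k$. Take the $k$-boxes of the word used on this piece, translate them together with the word if $Z$ is a slot, and keep those which lie in $Z$. The $k$-boxes are pairwise disjoint, and on each of them $\xi$ is a translate of a balanced pattern of level $k$.

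For $f\in C$, we call $R$ a \emph{$k$-tile at $f$} if the box over $R$ through $f$ is a $k$-box. By (C2), when $m>k$ the $k$-tiles at $f$ are obtained by collecting those of the pieces of the cell through $f$. In particular, every piece of level $k$ of this cell is a $k$-tile at $f$.

The next lemma says that the gaps coming from different levels do not accumulate.

\begin{lemma}
\label{syndetic}
Let $\xi$ be a word over a tile $T$ of level $m>k$, and set $D:=d_{k+1}$. For all $f\in C$ and $p\in T$:
\begin{itemize}
\item[(i)] the ball $B(p,2D)$ contains a $k$-tile at $f$;
\item[(ii)] if $B(p,D)\not\subset T$, then $B(p,D)$ contains a $k$-tile at $f$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $m$. As $f$ is arbitrary, the induction hypothesis also covers translates of words by elements of $C$.

Let $v$ be the type of the cell over $T$ through $f$. Let $P$ be the subtile of level $k+1$ containing $p$, with $P:=T$ if $m=k+1$. Note that $P\subset B(p,D)$.

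If $P$ is contained in a piece $R$, both assertions follow from the induction hypothesis for $R$, because $B(p,D)\not\subset T$ implies $B(p,D)\not\subset R$. We now assume that $P$ is not contained in a piece.

If $v\neq0$, this means that $\supp v\subset P$. By (T2), $P$ has at least two subtiles of level $k$, so one of them does not contain $\supp v$. This subtile is a piece, hence a $k$-tile contained in $B(p,D)$.

If $v=0$ and $m=k+1$, the piece $S$ is a $k$-tile contained in $B(p,D)$.

Finally, assume that $v=0$ and $m\ge k+2$. Then $P$ meets $S$ at some point $p'$. By \eqref{deep}, we have $B(p,D)\subset B(p',2D)\subset T$, so (ii) is vacuous. The tile $S$ has level $m-1>k$. If $p\in S$, we apply (i) to $S$. If $p\notin S$, then $B(p',D)\not\subset S$, and (ii) for $S$ provides a $k$-tile in $B(p',D)\subset B(p,2D)$.
\end{proof}

\begin{lemma}
\label{minimal}
The subshift $X$ is minimal.
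\end{lemma}

\begin{proof}
Let $u$ be admissible. By Lemma~\ref{slot}, there is $k$ such that $u$ occurs in every balanced pattern of level $k$. Set $B:=B(1,2d_{k+1})$ and
$$
E:=\{(f,p):\ p\in B,\ \supp f\subset BK_{k+1}\}.
$$
Let $x\in X$. By Lemma~\ref{slot} again, $x|_E$ occurs at some point $h=(f,p)$ in a word of level greater than $k$. By Lemma~\ref{syndetic}, the ball $pB$ contains a $k$-tile at $f$, and the corresponding $k$-box is contained in $hE$. Hence $u$ occurs in $x|_E$. Thus every orbit meets every cylinder which meets $X$.
\end{proof}

\subsection{The K property}

Let $\U=\{U_1,\dots,U_n\}$ be a cover of $X$ by non-dense open sets. We choose admissible patterns $u_1,\dots,u_n$ such that $[u_s]\cap U_s=\emptyset$ for each $s$. By Lemma~\ref{slot}, there is $j\ge1$ such that each of them occurs in an allowed pattern of level $j-1$.

Given $\rho:G\to\{1,\dots,n\}$, we say that a pattern \emph{avoids $\rho$} if there is no $h$ such that $u_{\rho(h)}$ occurs in it at $h$. For $m\ge j$, we set
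$$
\kappa_m:=\gamma_j\Bigl(1-2\sum_{j<i\le m}\eps_i\Bigr),
$$
so that $\gamma_j/2\le\kappa_m\le\gamma_j$. A cell of level $m\ge1$ is called \emph{spread} if the support of its type is not contained in any subtile.

\begin{lemma}
\label{avoid}
Let $\rho$ be arbitrary.
\begin{itemize}
\item[(i)] If $Y$ is a box of level $m\ge j$, the proportion of the balanced patterns on $Y$ which avoid $\rho$ is at most $\exp(-\kappa_m|Y|)$.
\item[(ii)] If $Z$ is a spread cell of level $m>j$, the proportion of the allowed patterns on $Z$ which avoid $\rho$ is at most $\exp(-\kappa_{m-1}|Z|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be a box of level $j$ over a tile $T$. Choose a slot in $Y$, and a point $h$ of height $p_T$ in this slot. By Lemma~\ref{slot}, the pattern $u_{\rho(h)}$ occurs at $h$ in some allowed pattern on the slot, which extends to a balanced pattern on $Y$. So at least one balanced pattern does not avoid $\rho$. The proportion in (i) is therefore at most
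$$
1-2^{-|Y|}\le\exp(-\gamma_j|Y|).
$$

Let $m>j$, and assume (i) at level $m-1$. The pieces of a spread cell $Z$ are exactly the subtiles of level $m-1$. By (C2), $Z$ is a disjoint union of boxes of level $m-1$, and $\A(Z)$ is the product of the sets of balanced patterns on these boxes. A pattern avoiding $\rho$ avoids it on each box, and this proves (ii).

Now let $Y$ be a box of level $m$ over a tile $T$. By (C1) and (T2), the proportion of its cells which are not spread is at most $|T|\,|A|^{-|T|/2}\le\eps_m$. Using (ii) and (K1), we see that the proportion of balanced patterns avoiding $\rho$ is at most
$$
2\exp\bigl(-(1-\eps_m)\kappa_{m-1}|Y|\bigr).
$$
By (K2), we have $\log2\le\eps_m\gamma_j|Y|$. Since also $\kappa_{m-1}\le\gamma_j$, this bound is at most $\exp(-\kappa_m|Y|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of \eqref{notmixing} and Lemma~\ref{minimal}, it remains to show that $\htop(\U)>0$.

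Let $Z$ be a spread cell of level $m>j$. By Lemma~\ref{slot}, every element of $\A(Z)$ is the restriction of a point of $X$. A member of $\U^Z$ has the form $\bigcap_{h\in Z}hU_{\rho(h)}$, and the restriction to $Z$ of any of its points avoids $\rho$. Lemma~\ref{avoid} therefore gives
$$
N(\U^Z)\ge\exp(\gamma_j|Z|/2).
$$
Letting $m\to\infty$ and using (C4), we obtain $\htop(\U)\ge\gamma_j/2>0$.
\end{proof}

\section{Is there a uniquely ergodic example?}
\label{UE}

With a single shape at each level, all balanced patterns of a given level have almost the same statistics. This gives a positive answer for the lamplighter group.

\begin{theo}
\label{strict}
If $Q=\ZZ$, the subshift $X$ is uniquely ergodic. In particular, the lamplighter group has a strictly ergodic topological K-action which is not mixing.
\end{theo}

We need a quantitative version of Lemma~\ref{syndetic}. Recall that the tiles of level $k$ are now the intervals of length $\ell_k$.

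\begin{lemma}
\label{blocks}
Let $\xi$ be a word over an interval $T$ of level $m>k$, and let $f\in C$. In every interval $L\subset T$, the number of points which are not covered by the $k$-tiles at $f$ contained in $L$ is at most
$$
\ell_k\Bigl(\frac{2|L|}{\ell_{k+1}}+5\Bigr).
$$
\end{lemma}

\begin{proof}
We claim that $T$ can be cut into intervals of length at most $\ell_{k+1}$, called \emph{blocks}, with the following properties. Each block has at most $\ell_k$ points outside the $k$-tiles at $f$. The first and last blocks have length $\ell_{k+1}$. Two shorter blocks are never adjacent.

If $m=k+1$, we take $T$ as the only block. In case (a), at most one subtile of level $k$ fails to be a piece. In case (b), the tile $S$ meets at most two of them, and it covers $\ell_k$ of their points.

Let $m\ge k+2$. We cut the pieces of level greater than $k$ by induction. In case (a), what remains is at most one subtile of level $k+1$, which contains $\supp v$. We take it as a block, and treat it as above. In case (b), what remains consists of at most two intervals $P\setminus S$, one on each side of $S$, where $P$ is a subtile of level $k+1$. We take them as blocks. Each is covered by pieces of level $k$, except for fewer than $\ell_k$ points. By \eqref{deep}, each lies between $S$ and another piece of level greater than $k$, hence between two blocks of length $\ell_{k+1}$. The claim follows.

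The interval $L$ meets at most $2|L|/\ell_{k+1}+3$ blocks, and at most two $k$-tiles meet $L$ without being contained in it. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Fix a pattern $u$ with domain $F$, and a level $k$. For $\sigma\in\A(T,v)$, where $T=[0,\ell_k)$, consider the number of occurrences of $u$ in $\sigma$, divided by the size of a cell. Let $\varphi_k\in[0,1]$ be the average of this quantity, first over $\sigma$ and then over $v$. Let $\theta_k$ be the proportion of the points $h$ of a cell $Z$ of level $k$ for which $hF\not\subset Z$. By (C4), $\theta_k\to0$.

If a point $x\in X$ coincides on a box $Y$ of level $k$ with a translate of a balanced pattern, then the proportion of the $h\in Y$ at which $u$ occurs in $x$ differs from $\varphi_k$ by at most $\eps_k+\theta_k$.

For $n\ge1$, set
$$
E_n:=\{(f,p):\ p\in[0,n),\ \supp f\subset[0,n)+K_{k+1}\}.
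$$
For any $x\in X$, the pattern $x|_{E_n}$ occurs at some point $h$ in a word of level greater than $k$. The heights of $hE_n$ form an interval $L$ of length $n$. A $k$-box which lies over a tile contained in $L$, and which meets $hE_n$, is contained in $hE_n$. By Lemma~\ref{blocks}, these disjoint boxes cover $hE_n$ except for a proportion at most $2\ell_k/\ell_{k+1}+5\ell_k/n$. Hence, for every $x\in X$, the proportion of the points of $E_n$ at which $u$ occurs in $x$ differs from $\varphi_k$ by at most
$$
\eps_k+\theta_k+\frac{2\ell_k}{\ell_{k+1}}+\frac{5\ell_k}{n}.
$$
Let $\mu$ be an invariant probability measure on $X$. Integrating with respect to $\mu$, letting $n\to\infty$ and using (T2), we get
$$
|\mu([u])-\varphi_k|\le\eps_k+\theta_k+2^{-k}.
$$
Thus $\mu([u])=\lim_k\varphi_k$, which does not depend on $\mu$.
\end{proof}

\section{Further questions}

Theorems~\ref{FC} and~\ref{main} do not determine the class of amenable groups whose minimal topological K-actions are all mixing. Our construction relies on (C3): Multiplication by $g_i$ at different heights changes independent coordinates of the type. For a finitely generated nilpotent or polycyclic group there are no such independent coordinates, and we do not know the answer even for the discrete Heisenberg group. Is every finitely generated group in this class virtually abelian?

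The proof of Theorem~\ref{strict} uses tilings by intervals. One may also ask whether strictly ergodic examples exist on all the wreath products covered by Theorem~\ref{main}.

\end{document}
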